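\documentclass[a4paper,twoside,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{exm}[prop]{Example}

\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\conv}{{\rm conv}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A Transfer of Self-Concordance for Polar Representations]
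{A Transfer of Self-Concordance for Polar Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider a Cartan decomposition $\fg=\fk\oplus\fp$ and a maximal abelian subspace $\fa\subseteq\fp$. A function $f$ on $\fa$ which is invariant under the Weyl group extends to a $K$-invariant function $F$ on $\fp$. We prove that if $f$ is a self-concordant barrier, then so is $cF$, where $c$ is an absolute constant. For symmetric matrices of any size one can take $c=64$, which answers a question of Tun\c{c}el on spectral functions. It follows that every polar orbitope has a barrier whose parameter is linear in the rank. We also show that $c$ cannot be smaller than $2$, already for $2\times2$ matrices.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
Let $M>0$. A convex $C^3$ function $f$ on an open convex set $\Omega$ is \emph{$M$-self-concordant} if it tends to infinity at the boundary of $\Omega$ and
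\[
|D^3f(x)[h,h,h]|\leq 2M\,\big(D^2f(x)[h,h]\big)^{3/2}
\]
for all $x\in\Omega$ and all $h$. For $M=1$ it is called \emph{self-concordant}. A self-concordant function is a \emph{$\vartheta$-barrier} if moreover $(Df(x)[h])^2\leq\vartheta\,D^2f(x)[h,h]$. With a $\vartheta$-barrier, interior point methods optimize over $\Omega$ to accuracy $\varepsilon$ in $O(\sqrt\vartheta\log(1/\varepsilon))$ Newton steps \cite{nn}. The basic example is $-\sum_i\log x_i$. Evaluating it at the eigenvalues $\lambda(X)$ of a symmetric matrix gives $-\log\det X$, which is a barrier with the same parameter.

L.~Tun\c{c}el asked whether this is a general phenomenon (see \cite{sen}, \cite{ps}): if $f$ is a symmetric $\vartheta$-barrier in $n$ variables, is the spectral function $f\circ\lambda$ a $\vartheta$-barrier, at least after multiplication by a constant? J.~Pe\~na and H.~Sendov \cite{ps} treated $2\times2$ matrices, with a loss in the constant. Barriers for special classes of spectral sets, connected with operator monotone and operator convex functions, were found in \cite{ft}, \cite{ckv} and \cite{fs}. We are not aware of an earlier result for general $f$ with a constant independent of $n$.

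Symmetric matrices are an instance of a polar representation. T.~Kobert \cite{kob} studied convex hulls of orbits in polar representations by reducing to the Weyl chamber, where the largest eigenvalues in the fundamental representations become linear functions. He deduced that these \emph{polar orbitopes} are spectrahedra, see also \cite{ks} and \cite{ss}. Convexity of invariant functions passes from the section to the whole representation \cite{lew}. So do rigid convexity and the property of being a spectrahedral shadow \cite{bkm}. The linear matrix inequalities in \cite{kob} have in general exponential size, and this size is the standard bound for the parameter of their log-determinant barriers.

We study barriers in the same setting. The main result is Theorem \ref{thmMain} in section \ref{secSC}: in every polar representation self-concordance passes from the section to the whole space, up to an absolute constant. Kobert's description is used to check continuity and convexity. The new ingredients are two local estimates for the eigenvalues of the Hessian in the root directions (Lemmas \ref{lemOne} and \ref{lemThree}). As consequences, invariant convex sets without lines have barriers with parameter linear in the rank instead of the dimension, and the transfer also holds for the eigenvalues of any hyperbolic polynomial.

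In section \ref{secLoss} we show that the constant cannot be omitted. So the answer to Tun\c{c}el's question is negative in its exact form and positive up to a factor. The best factor for symmetric matrices lies between $2$ and $64$. We do not determine it.

\section{Self-concordance property}\label{secSC}

For the structure theory we refer to \cite{kna}. Let $\fg=\fg'\oplus\fz$, where $\fg'$ is real semisimple and $\fz$ is abelian. Let $\theta$ be a Cartan involution of $\fg'$, extended by $-1$ on $\fz$, and let $\fg=\fk\oplus\fp$ be its eigenspace decomposition. The connected group $K$ with Lie algebra $\fk$ acts on $\fp$ via $\Ad$. Every polar representation of a compact connected group has the same orbits as one of these (\cite{dad} Prop.~6), with $\fz$ as the trivial summand. We use the inner product $-B(X,\theta Y)$ on $\fg'$, where $B$ is a positive multiple of the Killing form, and extend it orthogonally to $\fg$.

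Fix a maximal abelian subspace $\fa\subseteq\fp$. Its dimension is the \emph{rank}. Let $W$ be the Weyl group and $\Sigma\supseteq\Sigma^+$ the restricted roots and a positive system. We regard roots as vectors in $\fa$, so $\alpha(x)=\ip\alpha x$. A point of $\fa$ is \emph{regular} if no root vanishes on it. The $K$-orbit of $X\in\fp$ meets the closed Weyl chamber $C$ in exactly one point $\lambda(X)$. For $x\in\fa$ put $\cO_x=\conv(\Ad_K\cdot x)$ and $\Pi_x=\conv(W\cdot x)$.

A fundamental representation $\varphi$ of the complexification of $\fg'$ is extended by zero on $\fz$. For a suitable inner product the operators $\varphi_X$ with $X\in\fp$ are hermitian (\cite{kob} Prop.~1.8). Let $\mu_\varphi(X)$ be the largest eigenvalue of $\varphi_X$. The following result rests on Kostant's convexity theorem \cite{kos}.

\begin{thm}[\cite{kob} Thm.~1.3 and its proof, Lem.~1.6]\label{thmKob}
The function $\mu_\varphi$ is $K$-invariant and agrees on $C$ with the highest weight of $\varphi$. For $x\in\fa$, a point $Y\in\fp$ lies in $\cO_x$ iff it has the same $\fz$-component as $x$ and $\mu_\varphi(Y)\leq\mu_\varphi(x)$ for all fundamental representations $\varphi$. Moreover $\cO_x\cap\fa=\Pi_x$.
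\end{thm}

For a convex function $f$ we write $\|h\|_x=(D^2f(x)[h,h])^{1/2}$. We need three standard facts.

\begin{prop}[\cite{nn} Thm.~2.1.1, Prop.~9.1.1, Thm.~2.4.1]\label{propNN}
Let $f$ be self-concordant on $\Omega$ with positive definite Hessian, and let $x\in\Omega$.
\begin{enumerate}
\item If $\|x'-x\|_x=r<1$, then $x'\in\Omega$ and $\|h\|_{x'}\leq\|h\|_x/(1-r)$ for all $h$.
\item $|D^3f(x)[h_1,h_2,h_3]|\leq2\|h_1\|_x\|h_2\|_x\|h_3\|_x$.
\item The Legendre transform $f^*$ is self-concordant. At $\nabla f(x)$ it has gradient $x$ and Hessian $\nabla^2f(x)^{-1}$.
\end{enumerate}
\end{prop}

We say that $\Sigma$ is \emph{of type $A$} if all its irreducible components are, and \emph{classical} if all of them are of type $A$, $B$, $C$, $D$ or $BC$. Put
\[
M_\Sigma=\begin{cases}8&\text{if $\Sigma$ is of type $A$,}\\
25&\text{if $\Sigma$ is classical but not of type $A$,}\\
300&\text{otherwise.}\end{cases}
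\]

\begin{thm}\label{thmMain}
Let $\Omega\subseteq\fa$ be open, convex and $W$-invariant, and let $f$ be a smooth $W$-invariant self-concordant function on $\Omega$. Let $F=f\circ\lambda$ on $\widehat\Omega=\Ad_K\cdot\Omega$.
\begin{enumerate}
\item The set $\widehat\Omega$ is open and convex, and $F$ is $M_\Sigma$-self-concordant.
\item If $f$ is a $\vartheta$-barrier, then $M_\Sigma^2F$ is an $M_\Sigma^2\vartheta$-barrier.
\end{enumerate}
\end{thm}

\begin{rem}
Smoothness of $f$ is used only to know that $F$ is $C^3$. For real symmetric matrices this holds as soon as $f$ is $C^3$ \cite{syl}, so in that case the theorem covers all symmetric self-concordant functions.
\end{rem}

\begin{proof}
The proof has 5 steps.\medskip

\noindent(1) \emph{Reduction to the Weyl chamber:}
The highest weights of the fundamental representations span the dual of $\fa\cap\fg'$. By Theorem \ref{thmKob} the point $\lambda(X)$ is therefore a linear function of the numbers $\mu_\varphi(X)$ and the $\fz$-component of $X$. So $\lambda$ is continuous, $\widehat\Omega=\lambda^{-1}(\Omega)$ is open, and $F$ tends to infinity at its boundary.

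Let $X,Y\in\widehat\Omega$, $t\in[0,1]$ and $z=(1-t)\lambda(X)+t\lambda(Y)\in\Omega\cap C$. Since $\mu_\varphi$ is convex on $\fp$ and linear on $C$, we have $\mu_\varphi((1-t)X+tY)\leq\mu_\varphi(z)$ for all $\varphi$. Theorem \ref{thmKob} gives $\lambda((1-t)X+tY)\in\Pi_z$. Now $\Pi_z\subseteq\Omega$, and $f\leq f(z)$ on $\Pi_z$. Hence $\widehat\Omega$ and $F$ are convex.

After multiplication with a $W$-invariant cutoff function, $f$ is a smooth function of finitely many $W$-invariant polynomials \cite{sch}. These extend to $K$-invariant polynomials on $\fp$ by Chevalley's restriction theorem. So $F$ is smooth. By invariance and continuity it suffices to prove the differential inequalities at regular points $x\in\Omega\cap C$. We fix such a point and put $y=\nabla f(x)$.\medskip

\noindent(2) \emph{Derivatives of $F$:}
There is an orthogonal decomposition $\fp=\fa\oplus\bigoplus_{\alpha\in\Sigma^+}\fp_\alpha$, where $\fp_\alpha=\{E-\theta E:E\in\fg_\alpha\}$. For $H=E-\theta E\in\fp_\alpha$ let $H^\flat=E+\theta E\in\fk$. Then
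\begin{equation}\label{eqFlat}
|H^\flat|=|H|,\qquad[H^\flat,z]=-\alpha(z)H\quad(z\in\fa),\qquad[H^\flat,H]=|H|^2\alpha.
\end{equation}
The gradient $\nabla F(x)$ is orthogonal to $[\fk,x]=\bigoplus\fp_\alpha$, so it equals $y$. Let $\cH(X)$ be the Hessian of $F$, viewed as an operator on $\fp$. The map $\nabla F$ is $K$-equivariant, so
\begin{equation}\label{eqEquiv}
\cH(X)[Z,X]=[Z,\nabla F(X)]\qquad(Z\in\fk,\ X\in\widehat\Omega).
\end{equation}
Taking $X=x$ and $Z=H^\flat$ shows that $\cH(x)$ acts on $\fp_\alpha$ as the scalar
\[
m_\alpha=m_\alpha(x)=\frac{\alpha(\nabla f(x))}{\alpha(x)}.
\]
Being symmetric, it preserves $\fa$ and agrees there with $\nabla^2f(x)$. This holds at all regular points of $\Omega$, so we may differentiate it along $\fa$. For $V=h+H$ with $h\in\fa$ and $H=\sum_\alpha H_\alpha$, $H_\alpha\in\fp_\alpha$, we obtain $DF(x)[V]=Df(x)[h]$ and
\begin{align}
D^2F(x)[V,V]&=\|h\|_x^2+\sum_\alpha m_\alpha|H_\alpha|^2,\label{eqD2}\\
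D^3F(x)[V,V,V]&=D^3f(x)[h,h,h]+3\sum_\alpha(\partial_hm_\alpha)|H_\alpha|^2+D^3F(x)[H,H,H].\label{eqD3}
\end{align}
To compute the last term, differentiate \eqref{eqEquiv} at $x$ in the direction $H_\beta$, take $Z=-H_\alpha^\flat/\alpha(x)$ and pair with $H_\gamma$. As $[Z,x]=H_\alpha$, this gives
\begin{equation}\label{eqTriple}
D^3F(x)[H_\alpha,H_\beta,H_\gamma]=\frac{m_\gamma-m_\beta}{\alpha(x)}\,\ip{[H_\alpha^\flat,H_\beta]}{H_\gamma}.
\end{equation}
The inner product vanishes unless one of the three roots is the sum of the other two. If they are proportional, then $m_\beta=m_\gamma$. We call an ordered triple of positive roots a \emph{triangle} if the roots are pairwise nonproportional and one is the sum of the other two. Only triangles contribute to $D^3F(x)[H,H,H]$.

Since $F$ is convex we have $m_\alpha\geq0$. If $f$ is a $\vartheta$-barrier, \eqref{eqD2} therefore gives $(DF(x)[V])^2\leq\vartheta D^2F(x)[V,V]$. So the second assertion of the theorem follows from the first by scaling.

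For the first assertion we may replace $f$ by $f+\varepsilon|\cdot|^2$, which replaces $F$ by $F+\varepsilon|\cdot|^2$, and let $\varepsilon\to0$ at the end. So from now on $A=\nabla^2f(x)$ is positive definite and $m_\alpha>0$ for all $\alpha$. In particular every root has the same sign on $x$ and on $y$.\medskip

\noindent(3) \emph{One root:}
Let $\ip vw_*=\ip{A^{-1}v}w$. The associated norm $\|\cdot\|_*$ is dual to $\|\cdot\|_x$. The gradient of $\log m_\alpha$ at $x$ is $d_\alpha=v_\alpha-w_\alpha$, where
\begin{equation}\label{eqVW}
v_\alpha=\frac{A\alpha}{\alpha(y)},\qquad w_\alpha=\frac{\alpha}{\alpha(x)},\qquad\text{so that}\quad\ip{v_\alpha}{w_\beta}_*=\frac{\ip\alpha\beta}{\alpha(y)\beta(x)}.
\end{equation}

\begin{lem}\label{lemOne}
For every $\alpha\in\Sigma^+$ we have $\|d_\alpha\|_*\leq3$. Equivalently, $|\partial_hm_\alpha|\leq3m_\alpha\|h\|_x$ for all $h\in\fa$.
\end{lem}

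\begin{proof}
Rescaling $\alpha$ does not change $m_\alpha$, so we take $|\alpha|=1$. Let $R\in W$ be the reflection in $\alpha$ and put
\[
s=\alpha(x),\qquad\sigma=\alpha(y),\qquad a=\ip{A\alpha}\alpha,\qquad r=\|s\alpha\|_x=s\sqrt a.
\]
The points $x_t=x-ts\alpha$ with $0\leq t\leq2$ lie in $\Omega$, and $Rx_t=x_{2-t}$. By symmetry $Df(x_1)[\alpha]=0$. Hence
\begin{equation}\label{eqInt}
m_\alpha=\frac\sigma s=\int_0^1D^2f(x_t)[\alpha,\alpha]\,dt.
\end{equation}

First let $r\leq1/3$. The point $x_t$ depends linearly on $x$, with derivative $h_t=(1-\frac t2)h+\frac t2Rh$ in the direction $h$. We have $\|Rh\|_{x_t}=\|h\|_{x_{2-t}}$. For $0\leq t\leq1$ and $\tau=t(2-t)\in[0,1]$, Proposition \ref{propNN}(1) gives
\[
\frac{\|h_t\|_{x_t}}{\|h\|_x}\leq\frac{1-t/2}{1-tr}+\frac{t/2}{1-(2-t)r}=\frac{1-2r+r\tau}{1-2r+r^2\tau}\leq\frac1{1-r}\leq\frac32.
\]
Differentiating \eqref{eqInt} and using Proposition \ref{propNN}(2) we get
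\[
|\partial_hm_\alpha|\leq2\int_0^1D^2f(x_t)[\alpha,\alpha]\,\|h_t\|_{x_t}\,dt\leq3m_\alpha\|h\|_x.
\]

Now let $r\geq1/3$. Put $\xi=\|v_\alpha\|_*=\sqrt a/\sigma$ and $\eta=\|w_\alpha\|_*=\ip{A^{-1}\alpha}\alpha^{1/2}/s$. Self-concordance implies that $t\mapsto(D^2f(x_t)[\alpha,\alpha])^{-1/2}$ is Lipschitz with constant $s$. So \eqref{eqInt} yields
\[
\frac\sigma s\geq\int_0^1\frac{dt}{(a^{-1/2}+ts)^2}=\frac a{1+s\sqrt a}.
\]
This is the first of the two inequalities
\begin{equation}\label{eqXiEta}
\xi^2\leq\xi+\frac1{s\sigma},\qquad\eta^2\leq\eta+\frac1{s\sigma}.
\end{equation}
The second is the same inequality for the $W$-invariant function $f^*$ at the point $y$. Indeed, by Proposition \ref{propNN}(3), passing to $f^*$ exchanges $s$ with $\sigma$ and $A$ with $A^{-1}$.

Since $1/(s\sigma)=\xi/r$, the first inequality gives $\xi\leq1+1/r\leq4$. The second then gives $\eta^2-\eta\leq12$, so $\eta\leq4$. By \eqref{eqVW} and \eqref{eqXiEta},
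\[
\|d_\alpha\|_*^2=\xi^2+\eta^2-\frac2{s\sigma}\leq\xi+\eta\leq8.\qedhere
\]
\end{proof}

\noindent(4) \emph{Three roots:}
Put $u_\alpha=\sqrt{m_\alpha}\,|H_\alpha|$. The linear relation between the roots of a triangle allows us to estimate \eqref{eqTriple} by Lemma \ref{lemOne} alone. Each triangle lies in one irreducible component of $\Sigma$.

\begin{lem}\label{lemThree}
For every triangle $(\alpha,\beta,\gamma)$ we have
\[
|D^3F(x)[H_\alpha,H_\beta,H_\gamma]|\leq c_1u_\alpha u_\beta u_\gamma,
\]
where $c_1=3\sqrt2$, $12$ or $18$ for a component of type $A$, of another classical type or of exceptional type, respectively.
\end{lem}

\begin{proof}
By symmetry we may assume $\gamma=\alpha+\beta$ and $|\alpha|\leq|\beta|$. Let $\nu$ be the largest value of $2|\ip{\beta'}\alpha|/|\alpha|^2$ over all roots $\beta'$ not proportional to $\alpha$. In the three cases $\nu$ is at most $1$, $2$ and $3$.

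Let $H_\alpha\neq0$. By \eqref{eqFlat} the elements $\alpha,H_\alpha,H_\alpha^\flat$ span a copy of $\mathfrak{sl}_2(\R)$. In its complexification $H_\alpha^\flat/|H_\alpha|$ is conjugate to $i\alpha/|\alpha|$. The sum of the root spaces $\fg_{\pm\beta+j\alpha}$, $j\in\mathbb Z$, is a module for this subalgebra and contains $H_\beta$. On this module the eigenvalues of $\ad_{\alpha/|\alpha|}$ have modulus at most $\nu|\alpha|/2$. Since $\ad_{H_\alpha^\flat}$ is skew symmetric, it follows that
\[
|[H_\alpha^\flat,H_\beta]|\leq\tfrac12\nu|\alpha|\,|H_\alpha|\,|H_\beta|.
\]
Write $p=\alpha(x)$, $q=\beta(x)$, $P=\alpha(y)$ and $Q=\beta(y)$. These numbers are positive. Substituting $m_\alpha=P/p$, $m_\beta=Q/q$ and $m_\gamma=(P+Q)/(p+q)$ in \eqref{eqTriple} gives
\begin{equation}\label{eqKappa}
|D^3F(x)[H_\alpha,H_\beta,H_\gamma]|\leq\tfrac12\nu|\alpha|\,\kappa\,u_\alpha u_\beta u_\gamma,\qquad\kappa^2=\frac{(Pq-Qp)^2}{PQ(P+Q)\,pq(p+q)}.
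\end{equation}

To bound $\kappa$, let $t=P/(P+Q)$ and $\tau=p/(p+q)$. Then $v_\gamma=tv_\alpha+(1-t)v_\beta$ and $w_\gamma=\tau w_\alpha+(1-\tau)w_\beta$. Therefore
\begin{align*}
(t-\tau)(v_\alpha-v_\beta)&=d_\gamma-\tau d_\alpha-(1-\tau)d_\beta,\\
(t-\tau)(w_\alpha-w_\beta)&=d_\gamma-td_\alpha-(1-t)d_\beta.
\end{align*}
By Lemma \ref{lemOne} both vectors have $\|\cdot\|_*$-norm at most $6$. Their inner product does not involve $A$, by \eqref{eqVW}. Using $t-\tau=(Pq-Qp)/((P+Q)(p+q))$ we find
\begin{equation}\label{eq36}
\frac{\kappa^2L}{(P+Q)(p+q)}\leq36,\qquad\text{where }L=|\alpha|^2Qq+|\beta|^2Pp-\ip\alpha\beta(Pq+Qp).
\end{equation}

If $\ip\alpha\beta<0$, which is always the case in type $A$, then $-\ip\alpha\beta\geq|\alpha|^2/2$. So $L\geq\frac12|\alpha|^2(P+Q)(p+q)$ and $\kappa|\alpha|\leq6\sqrt2$.

Suppose $\ip\alpha\beta\geq0$. The integer $2\ip\gamma\alpha/|\alpha|^2$ is at most $3$, so $\ip\alpha\beta$ is $0$ or $|\alpha|^2/2$. Reflecting $\gamma$ or $\beta$, respectively, in $\alpha$ shows that $\beta-\alpha$ is a root. It has the same sign on $x$ and $y$, which means $Pq+Qp\leq Pp+Qq$. Hence
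\[
L\geq\tfrac12|\alpha|^2(Pp+Qq)\geq\tfrac14|\alpha|^2(P+Q)(p+q),
\]
and $\kappa|\alpha|\leq12$. Inserting these bounds in \eqref{eqKappa} proves the lemma.
\end{proof}

\noindent(5) \emph{Summation:}
Consider one irreducible component of $\Sigma$. Let $b^2$ be the sum of the $u_\alpha^2$ over its positive roots and $S$ the sum of $u_\alpha u_\beta u_\gamma$ over its triangles. We put $u_{-\alpha}=u_\alpha$, and $u_\delta=0$ if $\delta$ is not a root of the component. Recall that $\tr\,U^3\leq(\tr\,U^2)^{3/2}$ for every real symmetric matrix $U$.

In type $A$ let $U_{ij}=u_{e_i-e_j}$. Then $S=\tr\,U^3$ and $\tr\,U^2=2b^2$, so $S\leq2\sqrt2\,b^3$.

A classical component is, up to scaling, contained in some $BC_n$. Let $e_0=0$ and $e_{-i}=-e_i$, and put $U_{ij}=u_{e_i-e_j}$ for $-n\leq i,j\leq n$. Each root occurs for at most two pairs $(i,j)$, so $\tr\,U^2\leq4b^2$. Given three roots with sum zero, write each of them as $e_i+e_j$. The six summands can be matched in pairs $e_i,e_{-i}$, and no pair lies within one root. So the triple has the form $(e_i-e_j,e_j-e_k,e_k-e_i)$. Every triangle gives two such triples by choice of signs. Hence $2S\leq\tr\,U^3$ and $S\leq4b^3$.

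An exceptional component has at most $120$ positive roots. Summing over ordered pairs of positive roots and using the Cauchy--Schwarz inequality,
\[
S\leq3\sum_{\alpha,\beta}u_\alpha u_\beta u_{\alpha+\beta}\leq3b^2\Big(\sum_{\alpha,\beta}u_{\alpha+\beta}^2\Big)^{1/2}\leq3\sqrt{120}\,b^3\leq33b^3.
\]

Now let $\rho_0=\|h\|_x$ and $\rho_1^2=\sum_{\alpha\in\Sigma^+}u_\alpha^2$. The sum of the numbers $b^3$ over all components is at most $\rho_1^3$. So Lemma \ref{lemThree} gives $|D^3F(x)[H,H,H]|\leq c_2\rho_1^3$, with $c_2=12$, $48$ or $594$ in the three cases of the definition of $M_\Sigma$. Scale $V$ such that $D^2F(x)[V,V]=\rho_0^2+\rho_1^2=1$. By \eqref{eqD3} and Lemma \ref{lemOne},
\[
|D^3F(x)[V,V,V]|\leq2\rho_0^3+\rho_1^2(9\rho_0+c_2\rho_1)\leq2\rho_0^2+\rho_1^2\sqrt{81+c_2^2}\leq\sqrt{81+c_2^2}.
\]
In each case this is less than $2M_\Sigma$, and Theorem \ref{thmMain} follows.
\end{proof}

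The universal barrier gives a parameter equal to the dimension. Applying it in $\fa$ instead of $\fp$, we get:

\begin{cor}\label{corRank}
Every nonempty $K$-invariant open convex subset of $\fp$ which contains no line has a $K$-invariant barrier with parameter $M_\Sigma^2\dim\fa$. In particular this holds for the interior of every full-dimensional polar orbitope. If $\fz=0$ and $x\in\fa$ is regular, then every barrier for the interior of $\cO_x$ has parameter at least $\dim\fa$.
\end{cor}

\begin{proof}
The set has the form $\widehat\Omega$, where $\Omega$ is its intersection with $\fa$. The universal barrier $z\mapsto\log{\rm vol}\,(\Omega-z)^\circ$ is smooth and $W$-invariant, and it is a $(\dim\fa)$-barrier by \cite{ly}. So Theorem \ref{thmMain} applies.

For the last statement let $x\in C$. A barrier for $\cO_x$ restricts to a barrier for $\Pi_x$ with the same parameter. Near $x$ this polytope agrees with $x$ minus the cone spanned by the simple roots (\cite{kos} Lem.~3.3). So $x$ lies on exactly $\dim\fa$ facets, and their normals are linearly independent. This forces the parameter to be at least $\dim\fa$ (\cite{nn} Prop.~2.3.6).
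\end{proof}

\begin{exm}\label{exmSym}
\emph{Spectral functions:}
For $\fg=\mathfrak{gl}_n(\R)$ we have $\fp=\Sym_n(\R)$, the Weyl group permutes the diagonal entries, and $\lambda(X)$ is the vector of eigenvalues. The root system is of type $A$. So if $f$ is a symmetric $\vartheta$-barrier, then $64f\circ\lambda$ is a $64\vartheta$-barrier, for every $n$. The same holds for complex and quaternionic hermitian matrices. The spectral convex sets of \cite{ss} with nonempty interior and without lines thus have barriers with parameter $64n$, while their dimension is $n(n+1)/2$.
\end{exm}

\begin{exm}
\emph{Singular values and rotations:}
For $\fg'=\mathfrak{so}_{m,n}$ with $m\geq n\geq1$ and $m+n\geq3$, the space $\fp\cap\fg'$ consists of the real $m\times n$ matrices, and the root system is classical of rank $n$. Taking $\fz=\R$ shows that the epigraph of every orthogonally invariant norm on these matrices has a barrier with parameter $625(n+1)$.

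For $m=n\geq3$ and $\fz=0$ the orbitope of the identity matrix is $\conv(\SO(n))$. It has dimension $n^2$, and for $n\geq4$ every linear matrix inequality describing it has size at least $2^{n-1}$ \cite{spw}. By Corollary \ref{corRank} it has a barrier with parameter $625n$.
\end{exm}

Self-concordance is a condition on lines, so Example \ref{exmSym} extends to the setting of \cite{bgls}. Let $p$ be a form of degree $n$ with $p(e)=1$ which is \emph{hyperbolic}, i.e.\ for every $X$ the roots of $t\mapsto p(te-X)$ are real. Let $\lambda_p(X)\in\R^n$ be the decreasingly ordered vector of these roots.

\begin{cor}
If $f$ is a smooth symmetric $\vartheta$-barrier on $\Omega\subseteq\R^n$, then $64f\circ\lambda_p$ is a $64\vartheta$-barrier on $\lambda_p^{-1}(\Omega)$.
\end{cor}

\begin{proof}
The map $\lambda_p$ is continuous and its elementary symmetric functions are polynomials. As in step (1) above, $f\circ\lambda_p$ is smooth and tends to infinity at the boundary of its open domain. Given $X$ and $V$, the Helton--Vinnikov theorem \cite{hv}, \cite{lpr} provides real symmetric $n\times n$ matrices $X'$ and $V'$ with $p(te-X-sV)=\det(tI-X'-sV')$ for all $s,t$. So $\lambda_p(X+sV)=\lambda(X'+sV')$. Convexity and the two differential inequalities along this line follow from Example \ref{exmSym}.
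\end{proof}

\section{Necessity of a constant factor}\label{secLoss}

We keep the notation of section \ref{secSC} and take $\fp=\Sym_n(\R)$ with the trace inner product. In \eqref{eqD3} the term $\partial_hm_\alpha$ depends only on the first two derivatives of $f$ at $x$. The third derivative of $f$ can be changed near $x$ without affecting it. We use this to make both terms large at the same point.

\begin{thm}\label{thmLoss}
Let $n\in\{2,3\}$ and $M<\sqrt2$. There is a smooth symmetric barrier $f$ for the positive orthant in $\R^n$ such that $f\circ\lambda$ is not $M$-self-concordant. For $n=3$ the barrier can be chosen logarithmically homogeneous, i.e.\ $f(tx)=f(x)-\vartheta\log t$.
\end{thm}

The norm of a symmetric trilinear form $T$ on $\R^2$ is the maximum of $|T[v,v,v]|$ over all unit vectors $v$. We start with a cutoff lemma.

\begin{lem}\label{lemCut}
Let $G$ be a cubic form on $\R^2$ and $\varepsilon>0$. There is a smooth radial function $\chi:\R^2\longrightarrow[0,1]$, supported in the unit disc and equal to $1$ near $0$, such that $\|D^3(\chi G)-\chi D^3G\|\leq\varepsilon$ everywhere.
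\end{lem}

\begin{proof}
Take a smooth $\omega:\R\longrightarrow[0,1]$ which is $1$ on $(-\infty,-2]$ and $0$ on $[-1,\infty)$. For $\ell\geq1$ let $\chi(y)=\omega(\ell^{-1}\log|y|)$. For $j=1,2,3$ we have $D^j\chi=O(\ell^{-1}|y|^{-j})$ and $D^{3-j}G=O(|y|^j)$. By the product rule the difference is $O(\ell^{-1})$, uniformly in $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmLoss}]
Choose $\varepsilon>0$ such that $c=1/(1+\varepsilon)$ satisfies $c\sqrt2>M$.\medskip

\noindent(1) \emph{A function in the plane:}
Let $\Gamma$ be the group of order $6$ generated by $y_2\mapsto-y_2$ and the rotation by $2\pi/3$. Put
\[
G_0=\tfrac13(3y_1y_2^2-y_1^3),\qquad G_1=\tfrac13y_1^3.
\]
The form $G_0$ is $\Gamma$-invariant, and $\|D^3G_0\|=\|D^3G_1\|=2$. Let $\chi_0$ and $\chi_1$ be the cutoff functions of Lemma \ref{lemCut} for $G_0$ and $G_1-G_0$. Choose a point $z$ with trivial stabilizer and a radius $\rho>0$ such that the discs of radius $\rho$ about the points of $\Gamma z$ are disjoint and lie in the set $\{\chi_0=1\}$. Define
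\[
\psi(y)=\chi_1\Big(\frac{y-z}\rho\Big)(G_1-G_0)(y-z),\qquad\phi=\chi_0G_0+\sum_{g\in\Gamma}\psi\circ g.
\]
The function $\phi$ is smooth, $\Gamma$-invariant and compactly supported. On the disc about $z$, the form $D^3\phi$ is within $\varepsilon$ of a convex combination of $D^3G_0$ and $D^3G_1$. Outside the six discs it is within $\varepsilon$ of $\chi_0D^3G_0$. So $\|D^3\phi\|\leq2+\varepsilon$ everywhere. At $z$ the derivatives of $\phi$ up to order two are those of $G_0$, while $D^3\phi(z)=D^3G_1$.

For $\delta>0$ let $\phi_\delta(y)=c\,\delta^3\phi(y/\delta)$. Then $\|D^3\phi_\delta\|\leq c(2+\varepsilon)<2$ and $D^2\phi_\delta=O(\delta)$ uniformly.\medskip

\noindent(2) \emph{The model function:}
Define $J:\R^n\longrightarrow\R^2$ by
\[
Jw=\Big(\frac{w_1+w_2}{\sqrt2},\frac{w_1-w_2}{\sqrt2}\Big)\quad\text{or}\quad Jw=\Big(\frac{w_1+w_2-2w_3}{\sqrt6},\frac{w_1-w_2}{\sqrt2}\Big)
\]
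for $n=2$ or $n=3$, respectively. The rows of $J$ are orthonormal, and permutations of the $w_i$ act on $Jw$ through $\Gamma$. So
\[
f_\infty(w)=\tfrac12|w|^2+\phi_\delta(Jw)
\]
is symmetric. For small $\delta$ its Hessian is uniformly close to the identity, and it is $M'$-self-concordant for some $M'<1$.

Let $w_0=J^T(\delta z)$, which is a regular point. Let $\alpha=e_1-e_2$, $h=J^T(1,0)$ and $H=(E_{12}+E_{21})/\sqrt2\in\fp_\alpha$. In the coordinates $y=Jw$ we have $m_\alpha=1+y_2^{-1}\partial_2\phi_\delta$. Its value and gradient at $w_0$ are those of $1+cy_2^{-1}\partial_2G_0=1+2cy_1$. Thus $m_\alpha=1+O(\delta)$ and $\partial_hm_\alpha=2c$ at $w_0$. Moreover $D^3f_\infty(w_0)[h,h,h]=2c$. For $V=h+H$ and $F_\infty=f_\infty\circ\lambda$, formulas \eqref{eqD2}, \eqref{eqD3} and \eqref{eqTriple} give
\[
D^2F_\infty(w_0)[V,V]=2+O(\delta),\qquad D^3F_\infty(w_0)[V,V,V]=2c+3\cdot2c=8c.
\]
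Since $8c=2\,(c\sqrt2)\,2^{3/2}$, we can fix $\delta$ so small that $F_\infty$ violates the inequality of $M$-self-concordance at $w_0$.\medskip

\noindent(3) \emph{The barrier:}
Let $\mathbf 1=(1,\dots,1)$. On the positive orthant put $\tilde x=x$ for $n=2$ and $\tilde x=3x/(x_1+x_2+x_3)$ for $n=3$. For $N\geq1$ define the symmetric function
\[
f_N(x)=-N\sum_i\log x_i+\phi_\delta\big(\sqrt N\,J(\tilde x-\mathbf 1)\big).
\]
The second term is bounded, so $f_N$ tends to infinity at the boundary. In the affine coordinates $w=\sqrt N(x-\mathbf 1)$, the function $f_N+\sqrt N\sum_iw_i$ converges to $f_\infty$ in $C^3$ on bounded sets as $N\to\infty$.

Outside the support of the second term $f_N$ satisfies the inequality of self-concordance. For $n=2$ this support is bounded in the coordinates $w$, uniformly in $N$. For $n=3$ the same is true on the slice $\sum_ix_i=3$, and it suffices to check the inequality there because $f_N(tx)=f_N(x)-3N\log t$. As $M'<1$, the function $f_N$ is self-concordant with positive definite Hessian for large $N$.

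For $n=3$ it is a $3N$-barrier by logarithmic homogeneity. For $n=2$ it agrees with a $2N$-barrier outside a compact subset of the orthant, so it is a barrier with some finite parameter.

Finally, the quantities in \eqref{eqD2} and \eqref{eqD3} depend continuously on the derivatives of $f$ up to order three at a regular point. They do not change when a multiple of the trace is added, and the inequality of $M$-self-concordance is invariant under affine changes of coordinates. By (2), the function $f_N\circ\lambda$ is not $M$-self-concordant for large $N$.
\end{proof}

\begin{cor}
Let $c_*$ be the smallest number such that $c_*f\circ\lambda$ is self-concordant for every $n$ and every symmetric barrier $f$ in $n$ variables. Then $2\leq c_*\leq64$.
\end{cor}

\begin{proof}
The function $cF$ is self-concordant iff $F$ is $\sqrt c$-self-concordant. So the bounds follow from Theorem \ref{thmLoss} and Example \ref{exmSym}.
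\end{proof}

\begin{thebibliography}{99}

\bibitem{bgls}
H.~H.~Bauschke, O.~G\"uler, A.~S.~Lewis, H.~S.~Sendov:
\emph{Hyperbolic polynomials and convex analysis}.
Canad. J. Math., Vol. 53 (2001), p. 470--488.

\bibitem{bkm}
R.~G.~Bettiol, M.~Kummer, R.~A.~E.~Mendes:
\emph{Two results on the convex algebraic geometry of sets with continuous symmetries}.
arXiv:2408.03231.

\bibitem{ckv}
C.~Coey, L.~Kapelevich, J.~P.~Vielma:
\emph{Conic optimization with spectral functions on Euclidean Jordan algebras}.
Math. Oper. Res., Vol. 48 (2023).

\bibitem{dad}
J.~Dadok:
\emph{Polar coordinates induced by actions of compact Lie groups}.
Trans. Amer. Math. Soc., Vol. 288 (1985), p. 125--137.

\bibitem{fs}
H.~Fawzi, J.~Saunderson:
\emph{Optimal self-concordant barriers for quantum relative entropies}.
SIA\-M J. Optim., Vol. 33 (2023).

\bibitem{ft}
L.~Faybusovich, T.~Tsuchiya:
\emph{Matrix monotone functions and self-concordance: implications to quantum entropy optimization problems}.
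Optim. Lett., Vol. 11 (2017).

\bibitem{hv}
J.~W.~Helton, V.~Vinnikov:
\emph{Linear matrix inequality representation of sets}.
Comm. Pure Appl. Math., Vol. 60 (2007), p. 654--674.

\bibitem{kna}
A.~W.~Knapp:
\emph{Lie Groups Beyond an Introduction}.
Progress in Mathematics, Vol. 140, Birkh\"auser, 1996.

\bibitem{kob}
T.~Kobert:
\emph{A spectrahedral representation for polar orbitopes}.
arXiv:1611.05658.

\bibitem{ks}
T.~Kobert, C.~Scheiderer:
\emph{Spectrahedral representation of polar orbitopes}.
Manuscripta Math., Vol. 169 (2022), p. 185--208.

\bibitem{kos}
B.~Kostant:
\emph{On convexity, the Weyl group and the Iwasawa decomposition}.
Ann. Sci. \'Ecole Norm. Sup. (4), Vol. 6 (1973), p. 413--455.

\bibitem{ly}
Y.~T.~Lee, M.-C.~Yue:
\emph{Universal barrier is $n$-self-concordant}.
Math. Oper. Res., Vol. 46 (2021), p. 1129--1148.

\bibitem{lew}
A.~S.~Lewis:
\emph{Convex analysis on Cartan subspaces}.
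Nonlinear Anal., Vol. 42 (2000), p. 813--820.

\bibitem{lpr}
A.~S.~Lewis, P.~A.~Parrilo, M.~V.~Ramana:
\emph{The Lax conjecture is true}.
Proc. Amer. Math. Soc., Vol. 133 (2005), p. 2495--2499.

\bibitem{nn}
Yu.~Nesterov, A.~Nemirovskii:
\emph{Interior-Point Polynomial Algorithms in Convex Programming}.
SIAM, Philadelphia, 1994.

\bibitem{ps}
J.~Pe\~na, H.~S.~Sendov:
\emph{Spectral self-concordant functions in the space of two-by-two symmetric matrices}.
Optimization, Vol. 60 (2011).

\bibitem{ss}
R.~Sanyal, J.~Saunderson:
\emph{Spectral polyhedra}.
Forum Math. Sigma, Vol. 13 (2025); arXiv:2001.04361.

\bibitem{spw}
J.~Saunderson, P.~A.~Parrilo, A.~S.~Willsky:
\emph{Semidefinite descriptions of the convex hull of rotation matrices}.
SIAM J. Optim., Vol. 25 (2015), p. 1314--1343.

\bibitem{sch}
G.~W.~Schwarz:
\emph{Smooth functions invariant under the action of a compact Lie group}.
Topology, Vol. 14 (1975), p. 63--68.

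\bibitem{sen}
H.~S.~Sendov:
\emph{The higher-order derivatives of spectral functions}.
Linear Algebra Appl., Vol. 424 (2007), p. 240--281.

\bibitem{syl}
J.~Sylvester:
\emph{On the differentiability of $O(n)$ invariant functions of symmetric matrices}.
Duke Math. J., Vol. 52 (1985), p. 475--483.

\end{thebibliography}
\end{document}
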